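\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\km}{\operatorname{km}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Double points of locally flat spheres in simply-connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

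\begin{abstract}
This article studies how many double points a locally flatly immersed sphere needs in order to represent a given homology class of a closed simply-connected $4$-manifold.
We compute this number for all classes whose divisibility is even or a prime power, and find that it equals the minimal genus.
For every class, we determine the genera and the numbers of positive and negative double points that are realized by immersed surfaces with cyclic knot group.
These results rest on a blow-down theorem: a class is represented by such a surface with $c_+$ positive and $c_-$ negative double points if and only if it is represented by an embedded one of the same genus after summing with $c_+$ copies of $\CP^2$ and $c_-$ copies of $\ol{\CP^2}$.
The blow-down theorem also holds for surfaces bounded by links.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with locally flatly immersed spheres in a closed simply-connected topological $4$-manifold $X$.
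Every class $x\in H_2(X)$ is represented by such a sphere, and we write $c(x)$ for the least possible number of double points.
We write $g(x)$ for the least genus of a locally flatly embedded surface representing $x$.
A surface, embedded or immersed, is called \emph{simple} if the fundamental group of its complement is cyclic.

Resolving double points shows that $g(x)\leq c(x)$.
The signature inequalities of Rokhlin~\cite{Rok} and Hsiang--Szczarba~\cite{HS} give lower bounds for both numbers; see~\cite{Suciu,Bohr} for their use with immersions.
Lee and Wilczy\'nski~\cite{LW90,LW93,LW97} proved that these bounds are sharp for the genus.
A handle cannot in any evident way be shrunk to a double point, and to our knowledge it was not known whether the bounds are sharp for $c(x)$.
In the smooth category, the corresponding problem for $\CP^2$ is the immersed Thom conjecture, proved by Fintushel and Stern~\cite{FS}.

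Our main results, Theorems~\ref{thm:Spheres} and~\ref{thm:Geography}, show that the signature bounds are sharp for double points, and for any mixture of handles and double points.
Theorem~\ref{thm:Knots} is a version for surfaces bounded by knots.
All three follow from Theorem~\ref{thm:BlowDown}, which converts the existence problem for simple immersed surfaces into one for simple embedded surfaces.

\subsection{Results in closed $4$-manifolds}

We write $b^\pm(X)$ for the positive and negative indices of the intersection form, $\sigma(X)$ for the signature and $\ks(X)$ for the Kirby--Siebenmann invariant.
A nonzero class $x$ has \emph{divisibility} $d\geq 1$ if it is $d$ times a primitive class.
In this case, consider the integer
$$\rho(x):=\Big\lfloor \frac{d^2}{4}\Big\rfloor \frac{x\cdot x}{d^2},$$
and set $\rho(0):=0$.
Set $\kappa(x):=1$ if $x$ is characteristic and $\ks(X)\not\equiv (\sigma(X)-x\cdot x)/8 \pmod 2$, and set $\kappa(x):=0$ otherwise.
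We count $1$ as a prime power.

Our first result computes the minimal number of double points.

\begin{theorem}\label{thm:Spheres}
Let $X$ be a closed simply-connected $4$-manifold.
If $x\in H_2(X)$ is zero, or has divisibility that is even or a prime power, then
$$c(x)=g(x)=\max\{\kappa(x),\ \rho(x)-b^+(X),\ -\rho(x)-b^-(X)\}.$$
The minimum $c(x)$ is attained by a simple sphere whose double points all have the same sign.
\end{theorem}

The second equality is due to Lee--Wilczy\'nski~\cite{LW97}; the first is the new one.

\begin{example}
Suppose that $d\geq 2$ is even or a prime power.
A locally flat sphere of degree $d$ in $\CP^2$ needs $\lfloor d^2/4\rfloor-1$ double points, and this many suffice.
A smooth sphere needs $(d-1)(d-2)/2$ of them~\cite{KM94,FS}, which is strictly more once $d\geq 5$.
In particular there is a locally flat sphere of degree five with five double points, but no smooth one.
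In the $K3$ surface, if $y$ is primitive and $y\cdot y=2h\geq 4$, then $c(2y)=2h-3$, whereas a smooth sphere in this class has at least $4h+1$ double points~\cite{KM93}.
\end{example}

For simple surfaces no hypothesis on the divisibility is needed, and the genus and both signs can be prescribed at once.
We say that an immersed surface has \emph{type} $(g;c_+,c_-)$ if it has genus $g$, with $c_+$ positive and $c_-$ negative double points.

\begin{theorem}\label{thm:Geography}
Let $X$ be a closed simply-connected $4$-manifold, let $x\in H_2(X)$, and let $g,c_+,c_-\geq 0$ be integers that are not all zero.
The following assertions are equivalent:
\begin{enumerate}
\item the class $x$ is represented by a simple immersed surface of type $(g;c_+,c_-)$;
\item $-(b^-(X)+g+c_-)\leq \rho(x)\leq b^+(X)+g+c_+$.
\end{enumerate}
If the divisibility of $x$ is even or a prime power, the word ``simple'' can be omitted from~$(1)$.
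\end{theorem}

The excluded type $(0;0,0)$ is that of embedded spheres, where one must add the condition $\kappa(x)=0$~\cite{LW93}.
Thus, for every class, a simple embedded surface of genus $g$ exists if and only if a simple sphere with $g$ double points does.

\begin{remark}\label{rem:Odd}
We do not determine $c(x)$ when $d$ is odd and not a prime power, because the lower bound $\rho(x)$ is then only established here for simple surfaces.
If $q\geq 5$ is the largest prime power dividing such a $d$, and $x\cdot x\geq 0$, then Theorems~\ref{thm:Geography} and~\ref{thm:LW} give
$$\Big(1-\frac{1}{q^2}\Big)\frac{x\cdot x}{4}-b^+(X)\ \leq\ c(x)\ \leq\ \max\Big\{\kappa(x),\ \Big(1-\frac{1}{d^2}\Big)\frac{x\cdot x}{4}-b^+(X)\Big\}.$$
\end{remark}

\subsection{Results for knots}

Next we allow the surfaces to have boundary.
We write $\Sigma_d(K)$ for the $d$-fold cyclic branched cover of a knot $K$, and $\sigma_K$ for its Levine--Tristram signature, with the sign convention of~\cite{COP,Pen}.

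\begin{theorem}\label{thm:Knots}
Let $N$ be a simply-connected $4$-manifold with $\partial N\cong S^3$, let $x\in H_2(N,\partial N)$ be a nonzero class of divisibility $d$, and let $K\subset\partial N$ be a knot with $H_1(\Sigma_d(K))=0$.
For integers $g,c_+,c_-\geq 0$ that are not all zero, the following assertions are equivalent:
\begin{enumerate}
\item $K$ bounds a simple immersed surface of type $(g;c_+,c_-)$ representing $x$;
\item for every $0\leq j<d$,
$$-(b^-(N)+g+c_-)\ \leq\ \frac{j(d-j)}{d^2}\,x\cdot x-\frac12\,\sigma_K(e^{2\pi i j/d})\ \leq\ b^+(N)+g+c_+.$$
\end{enumerate}
\end{theorem}

The embedded case is due to Conway--Orson--Pencovitch~\cite{COP} for disks and to Pencovitch~\cite{Pen} in positive genus.
Their theorems are used in the proof of Theorem~\ref{thm:Knots} and nowhere else.

\subsection{The blow-down theorem}

Let $N$ be a simply-connected $4$-manifold that is either closed or has boundary $S^3$.
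We set
$$N(c_+,c_-):=N\,\#\, c_+\CP^2\,\#\, c_-\ol{\CP^2},$$
and given $x\in H_2(N,\partial N)$, we write $x\oplus 0$ for the corresponding class in $N(c_+,c_-)$.
The result underlying all of the above reads as follows.

\begin{theorem}\label{thm:BlowDown}
Let $N$ be as above, let $L\subset\partial N$ be a link (empty if $N$ is closed), let $x\in H_2(N,\partial N)$, and let $g,c_+,c_-\geq 0$ be integers.
The following assertions are equivalent:
\begin{enumerate}
\item $x$ is represented by a simple immersed surface in $N$ of type $(g;c_+,c_-)$ with boundary~$L$;
\item $x\oplus 0$ is represented by a simple embedded surface in $N(c_+,c_-)$ of genus $g$ with boundary~$L$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Conway and Miller~\cite[Theorem 1.5]{CM}, who proved this equivalence when $N=D^4$, $g=0$ and $L$ is a knot.
In that setting the knot group is $\Z$, and their proof goes through presentations of the Blanchfield form and the work of Borodzik--Friedl~\cite{BF}.
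In a nonzero homology class the knot group is finite, and we use a different, geometric argument which treats all cyclic groups at once.

Here is an outline.
The implication $(1)\Rightarrow(2)$ is obtained by blowing up.
For the converse, let $S$ be a simple surface with group $G$, and let $e$ be the class of a projective line in one of the new summands.
We look for an embedded sphere representing $e$ that meets $S$ in exactly two points, since blowing it down then creates a single double point.
The part of such a sphere that lies in the exterior of $S$ is an annulus whose core is a meridian of $S$, and so generates $G$.
The intersection numbers of this annulus therefore lie in $\Z$ rather than in $\Z[G]$, and can be read off from homology.
This puts us in a position to apply the surface embedding theorem of Kasprowski, Powell, Ray and Teichner~\cite{KPRT}, provided that its secondary obstruction vanishes.
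To show that it does, we start from Whitney disks in the ambient manifold and clear them of intersections with $S$ by sliding their boundaries across the two intersection points.
The idea of exploiting the topology of the surface to modify Whitney disks comes from~\cite{KPRT}.

\subsection*{Organization}

Section~\ref{sec:Background} collects facts about exteriors of simple surfaces and recalls the surface embedding theorem.
Section~\ref{sec:Exceptional} constructs the embedded sphere described above, and Section~\ref{sec:BlowDown} deduces Theorem~\ref{thm:BlowDown}.
Section~\ref{sec:Counting} proves Theorems~\ref{thm:Spheres}, \ref{thm:Geography} and~\ref{thm:Knots}.
Section~\ref{sec:Questions} raises two questions.

\subsection*{Conventions}

Manifolds are topological, compact, connected and oriented, and links are oriented.
Embeddings are locally flat.
Immersions are proper and generic in the sense of~\cite{KPRT}, so their only singularities are interior transverse double points.
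An immersed surface is the image of an immersion of a connected surface, and its genus is that of the domain.
We freely use normal bundles and transversality for such surfaces; see~\cite[Sections 9.3 and 9.5]{FQ} and~\cite[Section 2]{KPRT}.

\section{Simple surfaces and the surface embedding theorem}\label{sec:Background}

This section gathers the two tools needed in Section~\ref{sec:Exceptional}.
Section~\ref{sub:Exterior} shows that spheres and disks can be homotoped off a simple surface as soon as homology allows it, and Section~\ref{sub:SET} recalls the results of~\cite{KPRT}.

\subsection{Spheres and disks in the exterior}\label{sub:Exterior}

Let $Y$ be a simply-connected $4$-manifold, let $S\subset Y$ be a simple immersed surface, and let $W$ be the complement of an open regular neighborhood of $S$.

\begin{lemma}\label{lem:Exterior}
The group $\pi_1(W)$ is generated by a meridian of $S$. Furthermore:
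\begin{enumerate}
\item every map $u\colon S^2\to Y$ with $u\cdot S=0$ is homotopic to a map into $W$;
\item every map $u\colon (D^2,S^1)\to (Y,W)$ with $u\cdot S=0$ is homotopic rel.\ boundary to a map into~$W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Y$ is simply-connected, $\pi_1(W)$ is normally generated by the oriented meridians of $S$.
These are all conjugate and the group is abelian, which proves the first sentence.

By duality $H_2(Y,W)\cong H^2(S,\partial S)\cong\Z$, and this isomorphism is given by the intersection number with $S$.
So in (1), the class of $u$ comes from $H_2(W)$.
A cyclic group has trivial second homology, so by Hopf's theorem $\pi_2(W)\to H_2(W)$ is onto.
Since $\pi_2(Y)\cong H_2(Y)$, assertion (1) follows.

In (2), the class of $u$ in $H_2(Y,W)$ vanishes.
The loop $u|_{S^1}$ is therefore nullhomologous in $W$, and it is nullhomotopic because $\pi_1(W)$ is abelian.
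Let $v\colon D^2\to W$ be a nullhomotopy.
By (1), the sphere $u\cup -v$ is homotopic to a sphere $w$ in $W$.
As $Y$ is simply-connected, the connected sum of $v$ and $w$ along an arc in $W$ is homotopic to $u$ rel.\ boundary.
\end{proof}

\subsection{The surface embedding theorem}\label{sub:SET}

Let $F\colon(\Sigma,\partial\Sigma)\looparrowright(M,\partial M)$ be an immersion of a surface in a $4$-manifold.
We recall some terminology from~\cite{KPRT}, bearing in mind that $\Sigma$ and $M$ are connected and oriented.
\begin{itemize}
\item A \emph{convenient collection} for $F$ is a collection $\mathcal V$ of framed immersed Whitney disks that pairs all the double points of $F$, such that the boundaries are disjointly embedded and the interiors are transverse to $F$.
Such a collection exists if and only if the self-intersection number $\mu(F)$ vanishes.
We write $t(F,\mathcal V)\in\Z/2$ for the parity of the number of intersections between $F$ and the interiors of the disks.
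\item The \emph{Kervaire--Milnor invariant} $\km(F)\in\Z/2$ vanishes, by definition, if and only if finitely many finger moves take $F$ to an immersion $F'$ that has a convenient collection with interiors disjoint from $F'$.
\item For a sphere $u$ in $M$, the intersection number $\lambda(F,u)$ lies in the free abelian group on the cosets of $F_*\pi_1(\Sigma)$ in $\pi_1(M)$.
The sphere is \emph{algebraically dual} to $F$ if $\lambda(F,u)$ is the trivial coset.
When $F_*\colon\pi_1(\Sigma)\to\pi_1(M)$ is onto, this just means that $F\cdot u=1$.
The sphere is \emph{geometrically dual} to $F$ if it meets $F$ transversely in a single point.
\end{itemize}

Cyclic groups are good in the sense of Freedman--Quinn, so the following applies to them.

\begin{theorem}[{Kasprowski--Powell--Ray--Teichner~\cite[Theorems 1.2 and 1.6]{KPRT}}]\label{thm:KPRT}
Assume that $\pi_1(M)$ is good and that $F$ has an algebraically dual sphere $u$.
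\begin{enumerate}
\item We have $\km(F)=0$ if and only if $F$ is regularly homotopic rel.\ boundary to an embedding that has a geometrically dual sphere homotopic to $u$.
\item If $t(F,\mathcal V)=0$ for some convenient collection $\mathcal V$, then $\km(F)=0$.
\end{enumerate}
\end{theorem}

The second item holds because, for connected $\Sigma$ and $\mu(F)=0$, \cite[Theorem 1.6]{KPRT} asserts that either $\km(F)=0$, or $\km(F)=t(F,\mathcal V)$ for every convenient collection.
We will also use that two homotopic immersions of $S^2$ in a simply-connected $4$-manifold are regularly homotopic if they have the same signed count of double points; see~\cite[Section 1.4]{KPRT}.

\section{Exceptional spheres that meet a simple surface twice}\label{sec:Exceptional}

The aim of this section is to prove the following proposition, which is the main step towards Theorem~\ref{thm:BlowDown}.

\begin{notation*}
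Throughout the section, $N$ is a simply-connected $4$-manifold that is closed or has boundary $S^3$, and $\varepsilon\in\{\pm1\}$.
We set $Y:=N\#\CP^2$ if $\varepsilon=1$ and $Y:=N\#\ol{\CP^2}$ if $\varepsilon=-1$.
The class of a projective line in the second summand is denoted $e\in H_2(Y)$, so that $e\cdot e=\varepsilon$.
Finally, $S\subset Y$ is a simple immersed surface with $e\cdot S=0$.
\end{notation*}

\begin{proposition}\label{prop:Exceptional}
The class $e$ is represented by an embedded sphere $E\subset Y$ such that
\begin{enumerate}
\item $E$ meets $S$ transversely in exactly two points, which have opposite signs and are not double points of $S$;
\item the inclusion induces an isomorphism $\pi_1(Y\setminus(S\cup E))\cong\pi_1(Y\setminus S)$.
\end{enumerate}
\end{proposition}

Section~\ref{sub:Immersed} builds an immersed sphere satisfying the first condition.
Section~\ref{sub:Whitney} moves its Whitney disks into the exterior of $S$, and Section~\ref{sub:Embedding} concludes the proof.

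\subsection{An immersed exceptional sphere}\label{sub:Immersed}

\begin{lemma}\label{lem:Immersed}
There is an immersion $f\colon S^2\looparrowright Y$ representing $e$ with the following properties:
\begin{enumerate}
\item $f$ meets $S$ transversely in exactly two points $p_+$ and $p_-$, which have opposite signs and are double points of neither $f$ nor $S$;
\item $f$ has a convenient collection $\{V_i\}$ in $Y$ whose interiors are disjoint from $f$ and whose boundaries miss $p_\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a chart $\R^4\subset Y$ that meets $S$ in $\R^2\times\{(0,0)\}$.
The unit sphere of $\R\times\{0\}\times\R^2$ is nullhomologous and meets $S$ transversely in two points of opposite signs.
By Lemma~\ref{lem:Exterior}, the class $e$ is represented by an immersed sphere in $Y\setminus S$.
Tube these two spheres together in the complement of $S$, put the result in general position, and add local cusps away from $S$ until the signed count of double points is zero.
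This gives an immersion $f$ that represents $e$ and satisfies~(1).

Since $Y$ is simply-connected, $f$ is homotopic to a projective line, and hence regularly homotopic to it.
A second projective line, oriented so as to represent $\varepsilon e$, is geometrically dual to the first and algebraically dual to $f$.
Theorem~\ref{thm:KPRT}(1), applied in $Y$, now gives $\km(f)=0$.
After finger moves, $f$ therefore has a convenient collection with interiors disjoint from $f$.
By general position, the arcs guiding these finger moves can be isotoped off $S$, so the finger moves preserve (1).
Finally, a small ambient isotopy preserving $f(S^2)$ moves the boundaries of the Whitney disks off $p_\pm$.
\end{proof}

\subsection{Moving the Whitney disks into the exterior}\label{sub:Whitney}

Orient the disks $V_i$ arbitrarily.
Their boundaries lie in $f(S^2)\setminus\{p_+,p_-\}$ and so miss $S$.
The intersection numbers $V_i\cdot S\in\Z$ are therefore defined.

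\begin{lemma}\label{lem:Slide}
The collection in Lemma~\ref{lem:Immersed} can be chosen so that $V_i\cdot S=0$ for every $i$.
\end{lemma}
\begin{proof}
It suffices to show that any one of the $V_i\cdot S$ can be changed by $+1$ or by $-1$, as we please, while the others are left unchanged.

The boundaries of the Whitney disks are the images of pairwise disjoint embedded arcs in $S^2$, two for each disk.
The endpoints of these arcs are the preimages of the double points of $f$.
Let $a$ be one of the two arcs of $V_i$.
The complement of all the arcs in $S^2$ is connected.
We can therefore join an interior point of $a$ to $f^{-1}(p_+)$ by an embedded arc $\delta$ that otherwise misses all the Whitney arcs and $f^{-1}(p_-)$.
Moreover, $\delta$ can be chosen to leave $a$ on either side.

Let $\Delta\subset S^2$ be a thin disk neighborhood of $\delta$, and let $\varphi_s$ be an isotopy of $\Delta$, rel.\ boundary, that pushes $a\cap\Delta$ along $\delta$ and across $f^{-1}(p_+)$.
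The immersion $f$ embeds $\Delta$, and there is a normal neighborhood $\Delta\times\R^2\subset Y$ that meets $f(S^2)$ exactly in $\Delta\times\{0\}$.
Choose a compactly supported function $\beta\colon\R^2\to[0,1]$ with $\beta(0)=1$, and set
$$h_s(z,v):=(\varphi_{s\beta(v)}(z),v).$$
Extending by the identity gives an ambient isotopy $h_s$ of $Y$ that preserves $f(S^2)$.

We apply $h_1$ to all the Whitney disks and leave $S$ where it is.
Since $h_1$ preserves $f(S^2)$, the disks $h_1(V_j)$ again satisfy Lemma~\ref{lem:Immersed}(2).
The difference $h_1(V_j)\cdot S-V_j\cdot S$ is, up to sign, the intersection number of $S$ with the track of $\partial V_j$ under the isotopy.
This track lies in $f(S^2)$, so it can only meet $S$ at $p_\pm$.
For $j\neq i$, the curve $\partial V_j$ does not move.
For $j=i$, the track misses $p_-$ and covers $p_+$ with degree $\pm1$, where the sign depends on the side of $a$ from which $\delta$ leaves.
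This proves the lemma.
\end{proof}

\begin{construction}[The annulus $A$]\label{cons:Annulus}
Choose a regular neighborhood of $S$ that misses the boundaries of the $V_i$ and meets $f(S^2)$ in two meridional disks $D_+$ and $D_-$, centered at $p_+$ and $p_-$.
Let $W$ be the corresponding exterior.
Removing the interiors of $D_\pm$ from $f$ leaves an immersion
$$A\colon (S^1\times I,\partial)\looparrowright (W,\partial W)$$
with the same double points as $f$.
Its boundary circles are meridians of $S$.
By Lemma~\ref{lem:Exterior}, the map $A_*\colon\pi_1(S^1\times I)\to\pi_1(W)$ is onto.
\end{construction}

\begin{lemma}\label{lem:t}
The annulus $A$ has a convenient collection $\mathcal V'$ in $W$ with $t(A,\mathcal V')=0$.
\end{lemma}
\begin{proof}
Write $V_i=C_i\cup V_i^\circ$, where $C_i$ is a collar of $\partial V_i$ that is thin enough to lie in the interior of $W$.
The disk $V_i^\circ$ is disjoint from $f$, has its boundary in $W$, and satisfies $V_i^\circ\cdot S=0$ by Lemma~\ref{lem:Slide}.
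By Lemma~\ref{lem:Exterior}, it is homotopic in $Y$, rel.\ boundary, to a disk $U_i$ in the interior of $W$.
After a further homotopy, $V_i':=C_i\cup U_i$ is an immersed Whitney disk for $A$ whose interior is transverse to $A$.
The boundaries of the $V_i'$ are those of the $V_i$, so they are disjointly embedded.

We next correct the framings.
The Euler number of a Whitney disk relative to its Whitney framing, plus twice its signed count of double points, is the intersection number of the disk with a push-off that extends this framing.
This quantity only depends on the homotopy class of the disk in $Y$ relative to a collar of its boundary.
Since $V_i$ is framed, the relative Euler number of $V_i'$ is even.
An interior cusp changes it by $\pm2$, so adding cusps to $U_i$ away from $A$ makes $V_i'$ framed.
Thus $\mathcal V':=\{V_i'\}$ is a convenient collection for $A$.

The interior of $V_i'$ meets $A$ only in $U_i$.
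As $U_i$ misses $D_\pm$ and is homotopic to $V_i^\circ$ rel.\ boundary,
$$U_i\cdot A=U_i\cdot f=V_i^\circ\cdot f=0.$$
So $U_i$ meets $A$ in an even number of points, and $t(A,\mathcal V')=0$.
\end{proof}

\subsection{Embedding the annulus}\label{sub:Embedding}

\begin{proof}[Proof of Proposition~\ref{prop:Exceptional}]
By Lemma~\ref{lem:Exterior}, the class $\varepsilon e$ is represented by a sphere $u$ in $W$, and
$$A\cdot u=f\cdot u=\varepsilon\,(e\cdot e)=1.$$
Since $A_*$ is onto, $u$ is algebraically dual to $A$.
The group $\pi_1(W)$ is cyclic, so Lemma~\ref{lem:t} and Theorem~\ref{thm:KPRT}(2) give $\km(A)=0$.
By Theorem~\ref{thm:KPRT}(1), $A$ is homotopic rel.\ boundary to an embedded annulus $\ol A\subset W$ with a geometrically dual sphere $\ol u$ in $W$.
The embedded sphere
$$E:=D_+\cup\ol A\cup D_-$$
is homotopic to $f$, so it represents $e$, and it meets $S$ exactly in $p_+$ and $p_-$.

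It remains to check the second condition.
The space $Y\setminus(S\cup E)$ deformation retracts onto $W\setminus\ol A$.
The map $\pi_1(W\setminus\ol A)\to\pi_1(W)$ is onto, and its kernel is normally generated by a meridian of $\ol A$.
This meridian is nullhomotopic in $W\setminus\ol A$, because it bounds the complement of a small disk in $\ol u$.
The map is therefore an isomorphism.
\end{proof}

\section{Blowing up and blowing down}\label{sec:BlowDown}

In this section we deduce Theorem~\ref{thm:BlowDown} from Proposition~\ref{prop:Exceptional}.
We first describe the local model, in order to keep track of signs, homology classes and fundamental groups.

\begin{construction}[Blowing up a double point]\label{cons:BlowUp}
Let $S'\subset N$ be an immersed surface with a double point of sign $\varepsilon$, and let $B$ be a small ball around this point.

Suppose that $\varepsilon=-1$.
We identify $B$ with the unit ball in $\C^2$, preserving orientations, so that $S'\cap B$ consists of the two coordinate disks, exactly one of which has its complex orientation.
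The complex blow-up of $B$ at the origin is the disk bundle of Euler number $-1$ over a sphere $E$.
The proper transforms of the coordinate disks are two fibers, and they meet $E$ with opposite signs.
For $\varepsilon=1$, we use the same model with the ambient orientation reversed.

In both cases, we have replaced $(B,S'\cap B)$ by the disk bundle of Euler number $\varepsilon$ over $E$, together with two fibers that meet $E$ with opposite signs.
The outcome is a surface $S$ in $Y=N\#\CP^2$ if $\varepsilon=1$, or in $Y=N\#\ol{\CP^2}$ if $\varepsilon=-1$.
It has the same genus and boundary as $S'$, and one fewer double point of sign $\varepsilon$.
Conversely, any such disk bundle, meeting a surface in two such fibers, can be \emph{blown down} to a double point of sign $\varepsilon$.
\end{construction}

\begin{lemma}\label{lem:BlowUp}
In Construction~\ref{cons:BlowUp}, we have $[S]=[S']\oplus 0$ and $N\setminus S'\cong Y\setminus(S\cup E)$.
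If $S'$ is simple, then so is $S$.
\end{lemma}
\begin{proof}
The class $[S]$ is determined by its intersection numbers with $H_2(Y)=H_2(N)\oplus\Z[E]$.
Classes in $H_2(N)$ can be represented outside $B$, where $S$ and $S'$ agree, and $E\cdot S=0$.
This proves the first assertion.
The second holds because the blow-down map is a homeomorphism away from $E$.
Finally, $\pi_1(Y\setminus(S\cup E))\to\pi_1(Y\setminus S)$ is onto by general position.
\end{proof}

\begin{customthm}{\ref{thm:BlowDown}}
Let $N$ be a simply-connected $4$-manifold that is closed or has boundary $S^3$.
A class $x\in H_2(N,\partial N)$ is represented by a simple immersed surface of type $(g;c_+,c_-)$ with boundary $L$ if and only if $x\oplus0$ is represented by a simple embedded surface in $N(c_+,c_-)$ of genus $g$ with boundary $L$.
\end{customthm}
\begin{proof}
For the ``only if'' direction, blow up every double point and apply Lemma~\ref{lem:BlowUp}.

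For the converse we remove one summand at a time.
Let $Y$, $\varepsilon$ and $e$ be as in Section~\ref{sec:Exceptional}, and let $S\subset Y$ be a simple immersed surface representing $x\oplus 0$.
By induction on $c_++c_-$, it suffices to find a simple immersed surface in $N$ that represents $x$, has the same genus and boundary as $S$, and has one additional double point, of sign $\varepsilon$.

Let $E$ be the sphere given by Proposition~\ref{prop:Exceptional}.
It has a tubular neighborhood that meets $S$ in two fibers, and the Euler number of this neighborhood is $e\cdot e=\varepsilon$.
Blowing down gives a $4$-manifold $N'$ with $\partial N'=\partial N$, and a surface $S'\subset N'$ with the required genus, boundary and double points.
By Lemma~\ref{lem:BlowUp} and Proposition~\ref{prop:Exceptional},
$$\pi_1(N'\setminus S')\cong\pi_1(Y\setminus(S\cup E))\cong\pi_1(Y\setminus S),$$
so $S'$ is simple.

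It remains to identify $N'$ with $N$.
The manifold $Y$ is the connected sum of $N'$ with $\CP^2$ or $\ol{\CP^2}$.
Hence $N'$ is simply-connected, $\ks(N')=\ks(Y)=\ks(N)$, and there are isometries
$$H_2(N')\cong e^\perp\cong H_2(N).$$
By Lemma~\ref{lem:BlowUp}, their composition takes $[S']$ to $x$; here we identify absolute and relative second homology.
Freedman's classification~\cite{Freedman}, \cite[Theorem 10.1]{FQ} provides an orientation-preserving homeomorphism $N'\to N$ that induces this composition.
If $\partial N\cong S^3$, we apply the classification after capping off with $4$-balls, and then isotope the homeomorphism to be the identity on these balls, so that it restricts to the identity on $\partial N$.
The image of $S'$ is the required surface.
\end{proof}

\section{Counting double points}\label{sec:Counting}

This section proves the remaining results of the introduction.
Section~\ref{sub:Closed} treats closed surfaces, and Section~\ref{sub:Boundary} treats surfaces bounded by knots.
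In both, we use the following consequence of the equalities $b_2=b^++b^-$ and $\sigma=b^+-b^-$.
For a $4$-manifold $Y$ with nonsingular intersection form and a real number $r$,
\begin{equation}\label{eq:Rewrite}
b_2(Y)+2g\geq|\sigma(Y)-2r|\quad\Longleftrightarrow\quad -(b^-(Y)+g)\leq r\leq b^+(Y)+g.
\end{equation}

\subsection{Closed surfaces}\label{sub:Closed}

We begin with the known results on embedded surfaces.
Given a class $y$ and integers $0\leq j<q$, set
$$r_{j,q}(y):=\frac{j(q-j)}{q^2}\,y\cdot y.$$

\begin{theorem}\label{thm:LW}
Let $Y$ be a closed simply-connected $4$-manifold and let $y\in H_2(Y)$ be a nonzero class of divisibility $d$.
\begin{enumerate}
\item \textup{(Rokhlin~\cite{Rok}, Hsiang--Szczarba~\cite{HS}; see~\cite{LW97} for locally flat surfaces.)}
Let $S$ be an embedded surface of genus $g$ representing $y$.
Assume that $q$ is a prime power dividing $d$, or that $q=d$ and $S$ is simple.
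Then $b_2(Y)+2g\geq|\sigma(Y)-2r_{j,q}(y)|$ for all $0\leq j<q$.
\item \textup{(Kervaire--Milnor~\cite{KM61}; see~\cite{LW90} for locally flat spheres.)}
If $y$ is represented by an embedded sphere, then $\kappa(y)=0$.
\item \textup{(Lee--Wilczy\'nski~\cite{LW90,LW93}; see also Hambleton--Kreck~\cite{HK}.)}
If $\kappa(y)=0$ and $b_2(Y)\geq|\sigma(Y)-2r_{j,d}(y)|$ for all $0\leq j<d$, then $y$ is represented by a simple embedded sphere.
\end{enumerate}
\end{theorem}

The numbers $r_{j,d}(y)$ lie between $0$ and $\rho(y)$, and $\rho(y)$ is the value for $j=\lfloor d/2\rfloor$.
If $d$ is even, then we also have $\rho(y)=r_{1,2}(y)$.
One more standard fact is needed.

\begin{lemma}\label{lem:Resolve}
A double point of an immersed surface can be removed at the cost of increasing the genus by one, without changing the homology class or the other double points.
If the surface was simple, then it remains so.
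\end{lemma}
\begin{proof}
The surface meets the boundary of a small ball $B$ around the double point in an oriented Hopf link $H$.
Replace the two disks in $B$ by a Hopf band for $H$, pushed into $B$.
The complement in $B$ of a pushed-in connected Seifert surface has fundamental group $\Z$, generated by a meridian, so $\pi_1(\partial B\setminus H)$ surjects onto it.
By van Kampen's theorem, the new knot group is a quotient of the old one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Geography}]
If $x=0$, then (2) holds.
So does (1), by Theorem~\ref{thm:BlowDown} applied to an unknotted genus $g$ surface in a ball in $X(c_+,c_-)$.
From now on, $x$ is nonzero of divisibility~$d$.

Suppose that $x$ is represented by an immersed surface of type $(g;c_+,c_-)$.
Blowing up its double points gives an embedded genus $g$ surface in $Y:=X(c_+,c_-)$, which is simple if the original surface was.
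Its class $x\oplus0$ has the same divisibility and square as $x$, and $b^\pm(Y)=b^\pm(X)+c_\pm$.
If the surface is simple or $d$ is a prime power, apply Theorem~\ref{thm:LW}(1) with $q=d$ and $j=\lfloor d/2\rfloor$.
If $d$ is even, apply it with $q=2$ and $j=1$.
In each case,~\eqref{eq:Rewrite} gives (2).
This proves $(1)\Rightarrow(2)$, and also proves it without the word ``simple'' when $d$ is even or a prime power.

Now assume (2).
Reversing the orientation of $X$ exchanges $b^+$ with $b^-$ and $c_+$ with $c_-$, and changes the sign of $\rho(x)$.
We may therefore assume that $x\cdot x\geq0$.
Set
$$Y:=X(c_++g,\,c_-)\qquad\text{and}\qquad y:=x\oplus 0.$$
Since $g+c_++c_->0$, there is a class of square $\pm1$ in $H_2(Y)$ that is orthogonal to $y$.
Thus $y$ is not characteristic and $\kappa(y)=0$.
For all $0\leq j<d$, we have
$$-b^-(Y)\leq 0\leq r_{j,d}(y)\leq\rho(x)\leq b^+(X)+g+c_+=b^+(Y).$$
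By~\eqref{eq:Rewrite} and Theorem~\ref{thm:LW}(3), the class $y$ is represented by a simple embedded sphere.
Theorem~\ref{thm:BlowDown} then gives a simple immersed sphere of type $(0;c_++g,c_-)$ in $X$ that represents $x$.
Resolving $g$ positive double points with Lemma~\ref{lem:Resolve} yields a simple surface of type $(g;c_+,c_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spheres}]
The zero class is represented by an unknotted sphere, and $\kappa(0)=0$ because $\ks(X)\equiv\sigma(X)/8\pmod 2$ when $X$ is spin.
So assume that $x\neq0$, and let $m$ be the maximum in the statement.
Parts (1) and (2) of Theorem~\ref{thm:LW}, together with~\eqref{eq:Rewrite}, give $m\leq g(x)$, and Lemma~\ref{lem:Resolve} gives $g(x)\leq c(x)$.

If $m=0$, then $x$ is represented by a simple embedded sphere by Theorem~\ref{thm:LW}(3).
If $m>0$, then Theorem~\ref{thm:Geography} provides a simple sphere of type $(0;m,0)$ when $x\cdot x\geq0$, and one of type $(0;0,m)$ when $x\cdot x<0$.
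In all cases $c(x)\leq m$.
\end{proof}

\subsection{Surfaces bounded by knots}\label{sub:Boundary}

\begin{proof}[Proof of Theorem~\ref{thm:Knots}]
Set $Y:=N(c_+,c_-)$ and $y:=x\oplus0$.
By Theorem~\ref{thm:BlowDown}, assertion (1) holds if and only if $K$ bounds a simple embedded genus $g$ surface in $Y$ that represents $y$.
Since $H_1(\Sigma_d(K))=0$, such a surface exists if and only if
$$b_2(Y)+2g\geq\big|\sigma(Y)-2r_{j,d}(y)+\sigma_K(e^{2\pi ij/d})\big|\qquad\text{for all }0\leq j<d.$$
For $g>0$, this is~\cite[Theorem 1.1]{Pen}.
For $g=0$, we have $c_++c_->0$, so $y$ is not characteristic, and for such classes it is~\cite[Theorem 1.1]{COP}.
By~\eqref{eq:Rewrite}, these inequalities are equivalent to~(2).
\end{proof}

\section{Open questions}\label{sec:Questions}

The first question concerns the classes left aside in Remark~\ref{rem:Odd}.
Our argument uses that a single meridian generates the knot group, so it says nothing about a genus-minimizing surface that is not simple.

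\begin{question}
Does $c(x)=g(x)$ hold when the divisibility of $x$ is odd and not a prime power?
\end{question}

The second concerns uniqueness.
The proof of Theorem~\ref{thm:BlowDown} shows that, up to homeomorphism, every simple embedded surface representing $x\oplus0$ is the blow-up of a simple immersed surface.

\begin{question}
If two simple immersed surfaces in $N$ have isotopic blow-ups, must they be isotopic?
\end{question}

A positive answer would transfer the uniqueness theorems for simple embedded spheres in~\cite{LW90,LW93,HK} to immersed spheres.

\end{document}
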